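\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lap}{\mathcal{L}_\varepsilon}
\newcommand{\Pp}{\Pi^\perp}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Summation of the small-mass expansion]{Langevin equations beyond the small-mass limit:\\
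Summation of the expansion in the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the corrections to the small-mass limit of a Langevin equation can be summed exactly. For analytic forces and analytic, matrix-valued, state-dependent drag at constant temperature, in any dimension, the expansion of the resolvent in powers of $\sqrt m$ is Borel summable to the resolvent at mass $m$. For gradient forces this holds for every $m>0$. A rearrangement of the series gives a hierarchy of approximations, computed from overdamped problems that do not contain $m$. Its level $\ell$ has error $O(m^{\ell/2})$, and it converges as $\ell\to\infty$ at fixed mass. Green--Kubo integrals and the effective diffusivity are enclosed by their Pad\'e approximants, with an explicit error bound at all masses. Summation is needed: in one dimension, the series for the diffusivity diverges for every non-constant analytic periodic potential. For constant coefficients, summability holds if and only if the velocity process is reversible, and analyticity of the observable cannot be weakened to any Gevrey class.
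\end{abstract}
\maketitle

\section{Introduction}
A particle of mass $m$ that moves in a potential $V$, in contact with a heat bath, is described in the simplest case by the Langevin equation
\begin{align}\label{model}
dq_t=v_t\,dt,\qquad m\,dv_t=-v_t\,dt-V'(q_t)\,dt+\sqrt2\,dW_t .
\end{align}
When $m$ is small the velocity relaxes quickly, and the position is close to the solution of a first-order, or overdamped, equation \cite{Kramers,Nelson67}. If the drag depends on the position, the limiting equation acquires a noise-induced drift \cite{HMVW,HHV}. Recent treatments of this limit include \cite{Blassel} and the uniform-in-time theory of \cite{XieZhang}.

Corrections to the limit have long been computed as formal series in $m$ or, equivalently, in the inverse friction \cite{Wilemski,Titulaer,Risken}. Birrell and Wehr \cite{BW} constructed, for each $\ell$, a pathwise approximation with error $O(m^{\ell/2})$. A result of this kind fixes the order and sends the mass to zero. It does not say whether raising the order helps for a particle of given mass, or whether the corrections, taken together, contain the behavior of that particle.

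We answer these questions for averages of observables. The series of corrections diverges in general. Nevertheless, at constant temperature it determines the exact answer, and at thermal equilibrium it does so for arbitrarily large mass. The reason is that its Borel transform solves a wave equation, whose energy is conserved at equilibrium.

\subsection{Langevin Equation with State-Dependent Drag}\label{sec:setting}
Let $X$ be $\R^n$ or a flat $n$-dimensional torus. We consider
\begin{align}\label{langevin}
dq_t=v_t\,dt,\qquad m\,dv_t=\big(-\gamma(q_t)v_t+F(q_t)\big)dt+\sqrt{2\gamma(q_t)}\,dW_t,
\end{align}
with $q_t\in X$ and $F=-\nabla V+\tilde F$. Thus the fluctuation-dissipation relation holds, in units where $k_BT=1$. The force $\tilde F$ need not be a gradient.

\begin{assumption}\label{assump}
The coefficients are smooth, and there are $K,\gamma_0>0$ such that for all $q\in X$ and all multi-indices $\alpha$:
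\begin{enumerate}
\item $\gamma$ is a symmetric matrix, $\gamma\ge\gamma_0I$, and $|\partial^\alpha\gamma|+|\partial^\alpha\tilde F|\le K^{|\alpha|+1}\alpha!$.
\item $V$ is bounded below and $|\partial^\alpha\nabla V|\le K^{|\alpha|}\alpha!\,(1+|\nabla V|)$.
\end{enumerate}
\end{assumption}
On a torus the derivative bounds just say that the coefficients are real-analytic. On $\R^n$ they allow any polynomial $V$ whose leading homogeneous part is positive away from the origin, such as a quartic double well.

Throughout, $\eps\equiv\sqrt m$ and $z\equiv\eps v$. The generator of $(q_t,z_t)$ is
\begin{align}\label{generator}
L_m=\frac1\eps A-\frac1{\eps^2}N,\qquad A\equiv z\cdot\nabla_q+F\cdot\nabla_z,\qquad N\equiv\gamma z\cdot\nabla_z-\gamma:\nabla_z^2 .
\end{align}
The generator of the overdamped limit, noise-induced drift included, is
\begin{align}
L_0=(\nabla+F)\cdot\gamma^{-1}\nabla .
\end{align}
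Let $\mu=e^{-V}dq$, normalized if it is finite, and let $\bar\mu$ be the product of $\mu$ and the standard Gaussian measure in $z$. We work in the complex space $H=L^2(\bar\mu)$, with norm $\|\cdot\|$, and regard $L^2(\mu)$ as a subspace. The domains of $L_m$ and $L_0$ are identified in Appendix \ref{app}.

We call $g\in H$ an \emph{analytic observable} if $\|\partial_q^\alpha g\|\le C^{|\alpha|+1}\alpha!$ for some $C$ and all $\alpha$. No regularity in $z$ is required. The object to be expanded is
\begin{align}\label{resolvent}
f^m\equiv(\lambda-L_m)^{-1}g,
\end{align}
which for large $\Re\lambda$ equals $\int_0^\infty e^{-\lambda t}E_{q,z}[g(q_t,z_t)]\,dt$. We treat two cases together:
\begin{enumerate}
\item[(I)] $\lambda\in\C$ belongs to the resolvent set of $L_0$ in $L^2(\mu)$.
\item[(II)] $\lambda=0$, $\tilde F=0$, $\mu$ is a probability measure satisfying a Poincar\'e inequality, and $\int g\,d\bar\mu=0$. Here $f^m$ denotes the mean-zero solution of $-L_mf^m=g$.
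\end{enumerate}
The Poincar\'e inequality holds on tori and for the polynomial potentials just mentioned. By the \emph{equilibrium case} we mean either (II), or (I) with $\tilde F=0$ and $\lambda>0$.

\subsection{Expansions in the Mass: Established Results}
The approximations in \cite{BW} hold in $L^p$ on compact time intervals. They allow time-dependent coefficients, magnetic fields and general noise, and so cover more equations than \req{langevin}. Their error constants depend on $\ell$ in an unspecified way, and the forcing at each level is defined through an auxiliary equation with relaxation rate $1/m$.

For constant drag, Hairer and Pavliotis \cite{HP} give bounds and large-friction asymptotics for the diffusivity in a periodic potential. Wang \cite{Wang} has recently obtained complete asymptotic expansions of eigenvalues and resonances for constant drag and decaying analytic forces, and exponential bounds on the imaginary parts of certain resonances. These expansions are asymptotic statements at each fixed order.

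Exact summations are known in solvable models. Examples are the harmonic oscillator \cite{CM} and the dispersion relation of the one-dimensional, translation-invariant BGK equation, whose Chapman--Enskog series is divergent and Borel summable \cite{Koosh}. We know of no earlier summability theorem for Langevin dynamics in a general anharmonic potential, even with constant drag.

Section \ref{sec:pade} is closest to the work of Pavliotis \cite{Pav}. Following Avellaneda and Majda \cite{AM}, he represents Green--Kubo integrals as Stieltjes transforms in the friction, assuming that the operator corresponding to $N^{-1}A$ is bounded. The inverse-friction series then has a positive radius of convergence. As he notes, the assumption fails for the Langevin equation in a periodic potential. Pad\'e approximants in the friction have been used heuristically in rate theory \cite{SW}.

\subsection{Summary of New Results}
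For a function $y$ on $[0,\infty)$, write
\begin{align}
\Lap y\equiv\frac1\eps\int_0^\infty e^{-s/\eps}y(s)\,ds .
\end{align}
We say that a function of $m$ is \emph{Borel summable} if, for small $m$, it equals $\Lap y$, where $y$ is holomorphic and $O(e^{\kappa|s|})$ on $\{s:\operatorname{dist}(s,[0,\infty))<\delta\}$ for some $\kappa,\delta>0$. Its asymptotic series is then $\sum_jy^{(j)}(0)\eps^j$, and this series determines the function; see \cite{Sokal}.

Let $\sum_j\eps^jf_j$ be the formal expansion of $f^m$. Each $f_j$ is found from the preceding ones by inverting $N$ at fixed $q$ and solving one equation for $\lambda-L_0$ (Definition \ref{def:coeff}). We prove the following.

\begin{enumerate}
\item \emph{Exact summation} (Theorem \ref{thm:borel}). The function $Y(s)=\sum_jf_js^j/j!$ continues analytically to a strip about the real axis, and
\begin{align*}
(\lambda-L_m)^{-1}g=\frac1{\sqrt m}\int_0^\infty e^{-s/\sqrt m}\,Y(s)\,ds .
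\end{align*}
This holds for small $m$ in general, and for all $m>0$ in the equilibrium case. Simple eigenvalues and non-equilibrium steady states are also Borel summable (Corollary \ref{cor:spec}).

\item \emph{A convergent hierarchy} (Theorem \ref{thm:hierarchy}). There are explicit linear combinations $f^{\ell,m}$ of $f_0,\dots,f_{\ell-1}$ with error $O(m^{\ell/2})$ as $m\to0$. In the same range of masses as above, they converge to $f^m$ as $\ell\to\infty$.

\item \emph{Two-sided bounds} (Theorem \ref{thm:pade}). At equilibrium, Pad\'e approximants enclose all Green--Kubo integrals of analytic observables. For the effective diffusivity $D(m)$ in a periodic medium, the approximants $D_\ell$ built from the first $\ell+1$ coefficients satisfy
\begin{align*}
0\le(-1)^\ell\big(D_\ell(m)-D(m)\big)\le C\prod_{k=1}^\ell\Big(\frac{k\sqrt m}{b+k\sqrt m}\Big)^2
\end{align*}
for all $\ell$ and all $m>0$, with constants $b,C>0$ independent of both.

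\item \emph{Divergence} (Theorem \ref{thm:div}). For \req{model} with any non-constant, analytic, periodic $V$, the series for $D(m)$ has radius of convergence zero.

\item \emph{The role of the hypotheses} (Theorem \ref{thm:db} and Proposition \ref{prop:gevrey}). For a free particle with arbitrary constant drag and nondegenerate noise, summability is equivalent to reversibility of the velocity process. In particular, a magnetic field destroys it. Observables in a non-analytic Gevrey class can have equal series and different values.
\end{enumerate}

Section \ref{sec:outline} explains the method for \req{model}. Items (1) and (2) are proved in Section \ref{sec:main}, item (3) in Section \ref{sec:pade}, and items (4) and (5) in Section \ref{sec:sharp}.

\section{Outline of the Proof in a Simplified Setting}\label{sec:outline}
Consider \req{model} on the circle, with $\lambda>0$. Then $A$ is skew-symmetric in $H$ and $N$ is symmetric and non-negative. Inserting $\sum_j\eps^jf_j$ into $(\lambda-L_m)f=g$ gives
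\begin{align}\label{recursion}
Nf_{j+2}-Af_{j+1}+\lambda f_j=\delta_{j0}\,g,\qquad j\ge-2,
\end{align}
with $f_{-2}=f_{-1}=0$. Each step costs one derivative in $q$. For analytic data this leads to $\|f_j\|\le CB^jj!$, so that $Y(s)=\sum_jf_js^j/j!$ converges for $|s|<1/B$. In terms of $Y$, the recursion reads
\begin{align}\label{wave}
NY''-AY'+\lambda Y=g .
\end{align}
This is a wave equation in which the Borel variable $s$ plays the role of time. The dissipative operator $N$ has become the inertia, and $A$ has become a gyroscopic force, which does no work. Every derivative $U=Y^{(k)}$, $k\ge1$, solves the homogeneous equation, so
\begin{align}
\ip{NU'}{U'}+\lambda\|U\|^2
\end{align}
is constant along the real axis. The Taylor series of $Y$ at any real point therefore obeys the same bounds as the series at $0$, and $Y$ continues to a strip. This step follows the idea of Nelson's theorem on analytic vectors \cite{Nelson59}. Applying $\Lap$ to \req{wave} gives back $(\lambda-L_m)\Lap Y=g$, for any $\eps>0$.

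The full proof has to address three further points:
\begin{enumerate}
\item $N$ vanishes on functions of $q$. The corresponding part of $f_j$ comes from an elliptic equation, and we must check that solving it costs no further derivative.
\item If $\tilde F\ne0$ or $\lambda\notin[0,\infty)$, the energy is not conserved, and its derivative involves the part of $U'$ in the kernel of $N$. We bound that part by the rest of the solution (Lemma \ref{lem:T}).
\item $\nabla V$ may be unbounded. Lemma \ref{lem:L0} lets us count multiplication by $\nabla V$ as one derivative.
\end{enumerate}

\section{Summation of the Small-Mass Expansion}\label{sec:main}
In this section Assumption \ref{assump} holds, $g$ is an analytic observable, and we are in case (I) or (II). Constants $C$ may change from line to line. They never depend on $m$, $j$ or $\ell$. In case (I), all constants can be chosen uniformly for $\lambda$ in a compact subset of the resolvent set of $L_0$.

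\subsection{The Coefficients of the Expansion}
Let $G^0$ be $L^2$ of the standard Gaussian measure, $G^1=\{u\in G^0:\nabla_zu\in G^0\}$, and $G^{-1}$ the dual of $G^1$. Both $\partial_{z_i}$ and multiplication by $z_i$ are bounded from $G^1$ to $G^0$. Let $\Pi$ be the Gaussian average over $z$, and $\Pp=1-\Pi$. On $\cV\equiv L^2(\mu;G^1)$ define
\begin{align}
\cE(f,h)\equiv\ip{Nf}{h}=\int\gamma\nabla_zf\cdot\overline{\nabla_zh}\,d\bar\mu,\qquad \cE(f)\equiv\cE(f,f).
\end{align}
The Gaussian Poincar\'e inequality gives
\begin{align}\label{poincare}
\|\Pp f\|_\cV^2\le C\cE(f).
\end{align}
For the same reason, $N(q)+\Pi:G^1\to G^{-1}$ is invertible, uniformly in $q$. We write $N^{-1}$ for $(N+\Pi)^{-1}\Pp$. Since $N$ is linear in $\gamma$, a Neumann series extends $N^{-1}(q)$ holomorphically and boundedly to a complex tube about $X$. By Cauchy's estimates, $N^{-1}(q):G^{-1}\to G^1$ obeys derivative bounds of the form in Assumption \ref{assump}(1). So does $\gamma^{-1}$.

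For a Hilbert space $G$, let $W^k(G)$ consist of the $G$-valued functions of $q$ with
\begin{align*}
\|f\|_k\equiv\sum_{|\alpha|\le k}\|\partial_q^\alpha f\|_{L^2(\mu;G)}<\infty,
\end{align*}
and put $W^k=W^k(\C)$. Write $A=A_0+\tilde F\cdot\nabla_z$, where $A_0=z\cdot\nabla_q-\nabla V\cdot\nabla_z$. The formal adjoint of $A$ in $H$ is $A^\dagger=-A_0+\tilde F\cdot(z-\nabla_z)$. By Lemma \ref{lem:L0}(a), these three operators are bounded from $W^{k+1}(G^1)$ to $W^k(G^0)$. By density of $C_c^\infty$, integration by parts is valid on $W^1(G^1)$. In particular $A_0$ is skew-symmetric there. A direct computation gives
\begin{align}\label{PAP}
\Pi A\Pi=0,\qquad \Pi AN^{-1}A\Pi=L_0\Pi .
\end{align}

In case (I), put $R_0=(\lambda-L_0)^{-1}$. In case (II), let $R_0$ be the inverse of $-L_0$ on mean-zero functions, extended by zero on constants. By Lemma \ref{lem:L0}(b), $R_0$ and its adjoint $R_0^*$ are bounded from $L^2(\mu)$ to $W^2$.

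\begin{definition}\label{def:coeff}
Set $f_{-2}=f_{-1}=0$ and, for $j\ge0$,
\begin{align}
\Pp f_j&=N^{-1}\big(Af_{j-1}-\lambda f_{j-2}+\delta_{j2}\,g\big),\label{fperp}\\
\Pi f_j&=R_0\Big(\delta_{j0}\Pi g+\Pi AN^{-1}\big(A\Pp f_j-\lambda f_{j-1}+\delta_{j1}\,g\big)\Big).\label{fpar}
\end{align}
\end{definition}
Lemma \ref{lem:gevrey} will show that these expressions are well defined. In case (II), the argument of $R_0$ has mean zero, since $A$ is skew-symmetric and $A1=0$.

The $f_j$ solve \req{recursion}. Indeed, its $\Pp$ component is \req{fperp} at index $j+2$. Its $\Pi$ component is $\lambda\Pi f_j-\Pi A\Pp f_{j+1}=\delta_{j0}\Pi g$, which follows from \req{fperp} at index $j+1$, \req{PAP} and \req{fpar}. The leading term $f_0=R_0\Pi g$ is the overdamped approximation.

The next bound is of the kind used in $L^2$ hypocoercivity \cite{DMS}.
\begin{lemma}\label{lem:T}
The operators $T_1=R_0\Pi AN^{-1}A$ and $T_2=R_0\Pi AN^{-1}$, defined on $W^2(G^1)$, extend to bounded operators on $H$.
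\end{lemma}
\begin{proof}
For $h\in W^2(G^1)$ and $\phi\in L^2(\mu)$ we have $\ip{T_1h}{\phi}=\ip{h}{A^\dagger N^{-1}A^\dagger R_0^*\phi}$ and $\ip{T_2h}{\phi}=\ip{h}{N^{-1}A^\dagger R_0^*\phi}$. Both are bounded by $C\|h\|\,\|R_0^*\phi\|_2\le C\|h\|\,\|\phi\|$.
\end{proof}

\subsection{Growth of the Coefficients}
\begin{lemma}\label{lem:gevrey}
There are $B,C>0$ such that $\|f_j\|_{W^2(G^1)}\le CB^jj!$ for all $j\ge0$.
\end{lemma}
\begin{proof}
We use a scale of analytic norms with shrinking radius, as in Ovsyannikov's proof of the Cauchy--Kovalevskaya theorem:
\begin{align*}
\|f\|_{k,\rho}\equiv\sum_\alpha\frac{\rho^{|\alpha|}}{\alpha!}\|\partial_q^\alpha f\|_k .
\end{align*}
Below, $k\le2$ and $0<\rho'<\rho\le\rho_0$, where $\rho_0\le1$ is small and fixed. The Leibniz rule, Assumption \ref{assump} and Lemma \ref{lem:L0}(a) give
\begin{align}\label{rule1}
\|N^{-1}f\|_{k,\rho}\le C\|f\|_{k,\rho},\qquad \|Af\|_{k,\rho}\le C\|f\|_{k+1,\rho}.
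\end{align}
Here $N^{-1}$ takes $G^0$-valued functions to $G^1$-valued ones, and $A$ does the reverse. The function $\rho\mapsto\|f\|_{k,\rho}$ is convex, with derivative $\sum_i\|\partial_if\|_{k,\rho}$. Therefore
\begin{align}\label{rule2}
\|f\|_{k+1,\rho'}\le\frac C{\rho-\rho'}\|f\|_{k,\rho}.
\end{align}

We also claim that
\begin{align}\label{rule3}
\|R_0h\|_{2,\rho}\le C\|h\|_{0,\rho},
\end{align}
where $h$ has mean zero in case (II). Let $\phi=R_0h$. Then $(\lambda-L_0)\partial^\alpha\phi=\partial^\alpha h+[\partial^\alpha,L_0]\phi$. Only the first-order coefficients of $L_0$ contain $\nabla V$, so Lemma \ref{lem:L0}(a) gives, for some $K_1$,
\begin{align*}
\frac{\|[\partial^\alpha,L_0]\phi\|}{\alpha!}\le C\sum_{0\ne\beta\le\alpha}K_1^{|\beta|}\frac{\|\partial^{\alpha-\beta}\phi\|_2}{(\alpha-\beta)!}.
\end{align*}
By Lemma \ref{lem:L0}(b) and induction on $|\alpha|$, every $\partial^\alpha\phi$ lies in $W^2$, and
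\begin{align*}
\|\partial^\alpha\phi\|_2\le C\big(\|\partial^\alpha h\|+\|[\partial^\alpha,L_0]\phi\|+\|\partial^\alpha\phi\|\big).
\end{align*}
Multiply by $\rho^{|\alpha|}/\alpha!$, sum over $|\alpha|\le J$, and call the left side $s_J$. The commutators contribute at most $C\rho s_J$, and so do the terms $\|\partial^\alpha\phi\|$ with $\alpha\neq0$. Thus $s_J\le C(\|h\|_{0,\rho}+\|\phi\|)+C\rho s_J$. For small $\rho_0$ the last term is absorbed. Since $\|\phi\|\le C\|h\|$, letting $J\to\infty$ proves \req{rule3}.

Now put $M_j(\rho)=\|f_j\|_{2,\rho}+\|f_{j-1}\|_{2,\rho}$, using $G^1$-valued norms. Since $g$ is analytic, the three estimates show that $f_0,f_1,f_2$ have finite norm $\|\cdot\|_{2,\rho_1}$ for some $\rho_1\in(0,\rho_0]$. For $j\ge3$, \req{fperp} and \req{fpar} give
\begin{align*}
\|\Pp f_j\|_{2,\rho}&\le C\big(\|f_{j-1}\|_{3,\rho}+\|f_{j-2}\|_{2,\rho}\big),\\
\|\Pi f_j\|_{2,\rho}&\le C\big(\|\Pp f_j\|_{2,\rho}+\|f_{j-1}\|_{1,\rho}\big).
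\end{align*}
Hence $M_j(\rho')\le C(\rho-\rho')^{-1}M_{j-1}(\rho)$. Passing from $\rho_1$ to $\rho_1/2$ in $j-2$ equal steps, we obtain $M_j(\rho_1/2)\le(2Cj/\rho_1)^{j-2}M_2(\rho_1)$. The lemma follows from $j^j\le e^jj!$.
\end{proof}

\subsection{Continuation of the Borel Transform}
From now on we fix
\begin{align}
b\equiv\frac1{4B},\qquad Y(s)\equiv\sum_{j\ge0}f_j\frac{s^j}{j!}.
\end{align}

\begin{lemma}\label{lem:cont}
$Y$ extends to a holomorphic $\cV$-valued function on $\{|\Im s|<4b\}$, where it satisfies \req{wave} in the sense of distributions in $(q,z)$. There is $\kappa_0\ge0$, independent of $g$, such that for each $\kappa>\kappa_0$
\begin{align}\label{Ybound}
\|Y(s)\|_\cV+\|Y'(s)\|_\cV+\|Y''(s)\|_\cV\le C_\kappa e^{\kappa|\Re s|},\qquad|\Im s|\le2b .
\end{align}
In the equilibrium case, $\kappa_0=0$.
\end{lemma}
\begin{proof}
For $|s|<4b$ the series converges in $W^2(G^1)$ and satisfies \req{wave}. Let $k\ge1$ and $U=Y^{(k)}$. Summing \req{fpar} over indices $j\ge k+1$ gives
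\begin{align}\label{constraint}
\Pi U'=T_1\Pp U'-\lambda T_2U .
\end{align}
Pairing $NU''-AU'+\lambda U=0$ with $U'$, and using the skew-symmetry of $A_0$, gives
\begin{align}\label{balance}
\Re\cE(U'',U')+\Re\big(\lambda\ip{U}{U'}\big)=\Re\ip{\tilde F\cdot\nabla_zU'}{U'} .
\end{align}

Let $I\subset\R$ be the largest open interval about $0$ to which $Y$ extends as a real-analytic $\cV$-valued function. By Lemma \ref{lem:T}, all terms in \req{constraint} and \req{balance} are continuous linear or sesquilinear expressions on $\cV$. They are therefore real-analytic in $s$, and both identities hold throughout $I$.

Define $E(s)=\cE(U'(s))+|\lambda|\,\|U(s)\|^2$. By \req{poincare} and \req{constraint},
\begin{align}\label{coercive}
\|U'\|_\cV^2\le CE,
\end{align}
and this includes the case $\lambda=0$. By \req{balance},
\begin{align*}
\tfrac12E'=\Re\ip{\tilde F\cdot\nabla_zU'}{U'}+\Re\big((|\lambda|-\lambda)\ip U{U'}\big).
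\end{align*}
Since $\big||\lambda|-\lambda\big|\,\|U\|\le2|\lambda|^{1/2}E^{1/2}$, we obtain $|E'|\le2\kappa_0E$, with $\kappa_0$ independent of $k$ and $g$. In the equilibrium case $E'=0$, and we take $\kappa_0=0$. Gronwall's inequality, \req{coercive} and Lemma \ref{lem:gevrey} now give
\begin{align}\label{derivs}
\|Y^{(j)}(s)\|_\cV\le CB^jj!\,e^{\kappa_0|s|},\qquad s\in I,\quad j\ge2 .
\end{align}
So the Taylor series of $Y$ at each point of $I$ has radius at least $1/B$. It follows that $I=\R$, and these series define the extension to the strip. Summing them gives $\|Y''(s)\|_\cV\le Ce^{\kappa_0|\Re s|}$ for $|\Im s|\le2b$, and two integrations give \req{Ybound}. Finally, \req{wave}, tested against a function in $C_c^\infty$, extends to the strip by the identity theorem.
\end{proof}

\subsection{The Borel Sum and a Convergent Hierarchy}
To identify the sum for general $\lambda$, we need one estimate at positive mass.
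\begin{lemma}\label{lem:apriori}
In case (I) there is $\eps_0>0$ such that, for $\eps\le\eps_0$, $f\in D(L_m)$ and $h=(\lambda-L_m)f$,
\begin{align}\label{normres}
\|f-R_0\Pi h\|\le C\eps\|h\| .
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Lm} we may take $f\in C_c^\infty$. The identity
\begin{align*}
\eps^{-2}\cE(f)=\Re\ip{h-\lambda f}f+\eps^{-1}\Re\ip{\tilde F\cdot\nabla_zf}f
\end{align*}
and \req{poincare} give $\|\Pp f\|\le C\eps(\|f\|+\|h\|)$. The two components of the equation are
\begin{align*}
\Pp f=\eps N^{-1}\big(Af+\eps(h-\lambda f)\big),\qquad\lambda\Pi f-\eps^{-1}\Pi A\Pp f=\Pi h .
\end{align*}
Inserting the first into the second and using \req{PAP} yields $\Pi f=R_0\Pi h+T_1\Pp f+\eps T_2(h-\lambda f)$. Thus $\|f-R_0\Pi h\|\le C\eps(\|f\|+\|h\|)$. For small $\eps$ this implies $\|f\|\le C\|h\|$, and \req{normres} follows.
\end{proof}

Outside the equilibrium case, we increase $\kappa_0$ so that $\kappa_0\ge1/\eps_0$.

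\begin{theorem}\label{thm:borel}
Let Assumption \ref{assump} hold, let $g$ be an analytic observable, and assume (I) or (II). Then $Y$ is holomorphic on $\{|\Im s|<4b\}$ and satisfies \req{Ybound}. Whenever $\kappa_0\sqrt m<1$, the function $f^m$ in \req{resolvent} is well defined and
\begin{align}\label{borelsum}
f^m=\frac1{\sqrt m}\int_0^\infty e^{-s/\sqrt m}\,Y(s)\,ds .
\end{align}
In the equilibrium case, \req{borelsum} holds for every $m>0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cont}, the integral $f=\Lap Y$ converges in $\cV$. Integration by parts gives
\begin{align*}
\Lap Y'=\eps^{-1}(f-f_0),\qquad\Lap Y''=\eps^{-2}(f-f_0-\eps f_1).
\end{align*}
Apply $\Lap$ to \req{wave}. The terms containing $f_0$ and $f_1$ cancel, because $Nf_0=0$ and $Nf_1=Af_0$. What remains is $(\lambda-L_m)f=g$ in distributions. By Lemma \ref{lem:Lm}, $f\in D(L_m)$.

If $\tilde F=0$ and $\lambda>0$, then $\lambda-L_m$ is invertible for all $m$ by Lemma \ref{lem:Lm}, and we are done.

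For the rest of case (I), Lemma \ref{lem:apriori} shows that $\lambda-L_m$ is injective with closed range. As $\kappa_0$ does not depend on $g$, the range contains all analytic observables. These are dense in $H$: since $\mu\le C\,dq$, they include all products $\phi(q)u(z)$ with $u\in G^0$ and $\phi\in L^2(dq)$ of bounded Fourier support. So $\lambda-L_m$ is invertible.

In case (II), each $f_j$ has mean zero, and hence so does $f$. For uniqueness, suppose that $L_mu=0$. Approximate $u$ in the graph norm by $u_k\in C_c^\infty$. Then $\cE(u_k)=-m\Re\ip{L_mu_k}{u_k}\to0$, so $u$ does not depend on $z$. The equation becomes $z\cdot\nabla_qu=0$, so $u$ is constant.
\end{proof}

\begin{remark}
The Laplace transform in time is essential. For \req{model} with $V=0$ and stationary velocity, $E|q_t-q_0|^2=2t-2m+2me^{-t/m}$, and the expansion at fixed $t$ misses the last term. Such terms are recovered from the resolvent. Indeed, when $\tilde F=0$, \req{borelsum} holds for all $\lambda>0$, and so determines $E_{q,z}[g(q_t,z_t)]$ as an element of $H$ for all $t$ and $m$.
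\end{remark}

Formula (\ref{borelsum}) involves an analytic continuation. We can remove it by the classical passage from Borel sums to factorial series, due to Watson and Nevanlinna \cite{Nevanlinna}. Write
\begin{align*}
(x)_k=x(x+1)\cdots(x+k-1)=\sum_{j=0}^k\genfrac{[}{]}{0pt}{}{k}{j}x^j ,
\end{align*}
and define level $\ell\geq1$ of the hierarchy by
\begin{align}\label{hierarchy}
f^{\ell,m}\equiv\sum_{k=0}^{\ell-1}\frac{\eps^k\,h_k}{(b+\eps)(b+2\eps)\cdots(b+k\eps)},\qquad h_k\equiv\sum_{j=0}^k\genfrac{[}{]}{0pt}{}{k}{j}b^jf_j .
\end{align}
The first level is the overdamped approximation $f_0$. The mass enters only through the scalar weights.

\begin{theorem}\label{thm:hierarchy}
Under the hypotheses of Theorem \ref{thm:borel}, for each $\kappa>\kappa_0$ there is $C$ such that
\begin{align}\label{hierbound}
\|f^m-f^{\ell,m}\|_\cV\le\frac{C\sqrt m\;\ell^{\kappa b}}{1-\kappa\sqrt m}\,\prod_{k=1}^{\ell-1}\frac{k\sqrt m}{b+k\sqrt m}
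\end{align}
for all $\ell\ge1$ and $0<m<\kappa^{-2}$. Thus the error is $O(m^{\ell/2})$ for fixed $\ell$, and $O(\ell^{-b(1/\sqrt m-\kappa)})$ for fixed $m$. In the equilibrium case, $f^{\ell,m}\to f^m$ as $\ell\to\infty$ for every $m>0$.
\end{theorem}
\begin{proof}
Let $Y_k=(b\partial_s)_kY$, so that $Y_k(0)=h_k$. We first bound $Y_\ell(s)$ for $s\ge0$. Repeated differentiation shows that $Y_\ell(s)=b(b\partial_s+1)_{\ell-1}Y'(s)$ is the derivative of order $\ell-1$, at $\xi=0$, of
\begin{align*}
\xi\mapsto\frac b{1-\xi}\,Y'\big(s-b\log(1-\xi)\big).
\end{align*}
On the unit disc $|\Im\log(1-\xi)|<\pi/2$. By Lemma \ref{lem:cont}, this function is holomorphic there, with norm at most $Ce^{\kappa s}|1-\xi|^{-1-\kappa b}$. The integral of $|1-\xi|^{-1-\kappa b}$ over the circle $|\xi|=\ell/(\ell+1)$ is $O(\ell^{\kappa b})$. Cauchy's formula on that circle gives
\begin{align}\label{Yl}
\|Y_\ell(s)\|_\cV\le C(\ell-1)!\,\ell^{\kappa b}e^{\kappa s}.
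\end{align}

Put $a=b/\eps$. Since $Y_{k+1}=bY_k'+kY_k$, integration by parts gives $(a+k)\Lap Y_k=ah_k+\Lap Y_{k+1}$. Starting from $\Lap Y_0=f^m$ and iterating, we find
\begin{align*}
f^m=f^{\ell,m}+\frac{\Lap Y_\ell}{a(a+1)\cdots(a+\ell-1)} .
\end{align*}
Together with \req{Yl}, this proves \req{hierbound}. The product in \req{hierbound} equals $\Gamma(\ell)\Gamma(a+1)/\Gamma(a+\ell)$, which is $O(\ell^{-a})$ for fixed $a$. In the equilibrium case, $\kappa>0$ can be taken as small as we like.
\end{proof}

\subsection{Special Cases: Relaxation Rates and Steady States}
\begin{corollary}\label{cor:spec}
Let Assumption \ref{assump} hold, and let $\lambda_*$ be an isolated, algebraically simple eigenvalue of $L_0$.
\begin{enumerate}
\item For small $m$, the spectrum of $L_m$ near $\lambda_*$ consists of one simple eigenvalue $\lambda(m)$. It tends to $\lambda_*$ as $m\to0$ and is Borel summable.
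\item Suppose that $\mu$ is finite and $\lambda_*=0$. For small $m$, the process has a unique invariant probability measure of the form $\varrho_m\bar\mu$ with $\varrho_m\in H$. The average $\int g\varrho_m\,d\bar\mu$ is Borel summable for each analytic observable $g$.
\end{enumerate}
\end{corollary}
Part (1) covers the relaxation rate between the wells of a one-dimensional quartic potential. Part (2) covers every analytic force on a torus, where $0$ is always an isolated simple eigenvalue of $L_0$.

\begin{proof}
Take a small circle about $\lambda_*$. By Theorem \ref{thm:borel} and Lemma \ref{lem:apriori}, $(\lambda-L_m)^{-1}$ exists on it for small $m$ and converges to $(\lambda-L_0)^{-1}\Pi$ in norm, uniformly in $\lambda$. The Riesz projections $P_m$ therefore converge in norm to a projection $P_0$ of rank one, and so have rank one for small $m$. Choose an analytic $g$ and $h\in H$ with $\ip{P_0g}h\neq0$. Then
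\begin{align}\label{quotient}
\lambda(m)=\frac{\oint\lambda\ip{(\lambda-L_m)^{-1}g}h\,d\lambda}{\oint\ip{(\lambda-L_m)^{-1}g}h\,d\lambda}.
\end{align}
The $f_j$ are continuous in $\lambda$ and the bounds on $Y$ are uniform on the circle, so $Y$ is continuous in $\lambda$ by Vitali's theorem. Integrating \req{borelsum} over the circle shows that the numerator and the denominator are Borel summable. The denominator has a nonzero limit as $m\to0$.

We recall why the quotient is then Borel summable. One has
\begin{align}\label{minor}
\Lap y=y(0)+\int_0^\infty e^{-s/\eps}y'(s)\,ds,
\end{align}
and products of such integrals correspond to convolutions along segments $[0,s]$. If $y(0)=1$, the reciprocal of $\Lap y$ is obtained by replacing $y'$ with $\sum_{k\ge1}(-y')^{*k}$. If $|y'(s)|\le Ce^{\kappa|s|}$, the $k$th term is bounded by $C^k|s|^{k-1}e^{\kappa|s|}/(k-1)!$, so the sum is holomorphic and of exponential growth. This proves (1).

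In (2), $L_m1=0$, so $P_mg=\ip g{\varrho_m}1$ for a real $\varrho_m\in H$ with integral $1$ that spans the kernel of $L_m^*$. The adjoint semigroup preserves positivity and integrals, so it also fixes $|\varrho_m|$. Hence $\varrho_m\ge0$. Summability of $\ip g{\varrho_m}$ follows from the contour integral for $P_mg$, as above.
\end{proof}

\section{Two-Sided Bounds at Every Mass}\label{sec:pade}
Assume now that we are in the equilibrium case and that $g$ is real. Put
\begin{align}
r(m)\equiv\ip{f^m}g,\qquad c_j\equiv\ip{f_{2j}}g,\qquad S(m)\equiv\frac{r(m)-c_0}m .
\end{align}
Thus $r(m)$ is the Laplace transform of the stationary autocorrelation function of $g$. For $\lambda=0$ it is the Green--Kubo integral of $g$. We will see that $S$ has the expansion $\sum_{j\ge0}c_{j+1}m^j$. Let $S_\ell$ be the Pad\'e approximant of this series with numerator degree $\lfloor\ell/2\rfloor$ and denominator degree $\lceil\ell/2\rceil$. It depends only on $c_1,\dots,c_{\ell+1}$.

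We use the following classical facts \cite[Chapter 5]{BGM}. Suppose that $S(m)=\int(1+mx)^{-1}\sigma(dx)$, where $\sigma$ is a positive measure on $[0,\infty)$ with finite moments. Then $S_\ell$ is given by the same formula with a finitely supported positive measure $\sigma_\ell$ on $[0,\infty)$ whose moments of order $0,\dots,\ell$ agree with those of $\sigma$. This is the Gauss quadrature rule for odd $\ell$, and the Gauss--Radau rule with a node at $0$ for even $\ell$. Moreover, $(-1)^\ell(S_\ell-S)\ge0$ for $m\ge0$. If $\sigma$ has finite support, then $S_\ell=S$ for large $\ell$.

\begin{theorem}\label{thm:pade}
Under the hypotheses of Theorem \ref{thm:borel}, in the equilibrium case and for real $g$, there is a symmetric positive measure $\nu$ on $\R$ with $\int e^{\pi b|\omega|}d\nu<\infty$ such that
\begin{align}\label{stieltjes}
S(m)=\int\frac{\nu(d\omega)}{1+m\omega^2}\qquad\text{for all }m>0,
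\end{align}
and
\begin{align}\label{moments}
\int\omega^{2j}d\nu=(-1)^jc_{j+1}=\cE(f_{j+2})+\lambda\|f_{j+1}\|^2 .
\end{align}
For all $\ell\ge0$ and $m>0$,
\begin{align}\label{padebound}
0\le(-1)^\ell\big(S_\ell(m)-S(m)\big)\le2\Big(\int e^{\pi b|\omega|}d\nu\Big)\prod_{k=1}^\ell\Big(\frac{k\sqrt m}{b+k\sqrt m}\Big)^2 .
\end{align}
\end{theorem}
\begin{proof}
All $f_j$ are real and $A$ is skew-symmetric. For $i,j\ge0$ define the symmetric array
\begin{align*}
[i,j]\equiv\cE(f_{i+2},f_{j+2})+\lambda\ip{f_{i+1}}{f_{j+1}} .
\end{align*}
By \req{recursion},
\begin{align*}
[i+1,j]=\ip{Af_{i+2}}{f_{j+2}}-\lambda\ip{f_{i+1}}{f_{j+2}}+\lambda\ip{f_{i+2}}{f_{j+1}} .
\end{align*}
The right side changes sign when $i$ and $j$ are exchanged. Hence $[i+1,j]=-[i,j+1]$.

For $k\ge1$, \req{recursion} also gives $\lambda\ip{f_k}{f_0}=\ip{Af_{k+1}}{f_0}=-\cE(f_{k+1},f_1)$. Since $g=Nf_2-Af_1+\lambda f_0$, it follows that
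\begin{align*}
\ip{f_k}g=\cE(f_k,f_2)+\ip{Af_k}{f_1}-\cE(f_{k+1},f_1).
\end{align*}
This vanishes for $k=1$. For $k\ge2$ it equals $[k-2,0]$, because $Af_k-Nf_{k+1}=\lambda f_{k-1}$. We conclude that
\begin{align}\label{gram}
[i,j]=(-1)^j\ip{f_{i+j+2}}g .
\end{align}

Let $y(s)=\ip{Y(s)}g$, so that $y(0)=c_0$ and $y'(0)=0$. Multiplying \req{gram} by $s^it^j/(i!\,j!)$ and summing gives
\begin{align*}
y''(s-t)=\cE\big(Y''(s),Y''(t)\big)+\lambda\ip{Y'(s)}{Y'(t)} .
\end{align*}
This holds for small real $s,t$, and then for all real $s,t$ by Lemma \ref{lem:cont}. So $y''$ is real and positive definite. By Bochner's theorem, $y''(s)=\int e^{i\omega s}\nu(d\omega)$ for a finite, symmetric, positive measure $\nu$. Now \req{moments} follows from \req{gram}. By Lemma \ref{lem:gevrey}, the moment of order $2j$ is at most $CB^{2j}(2j+2)!$. Since $\pi b<1/B$, the exponential moment is finite. By Theorem \ref{thm:borel},
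\begin{align*}
r(m)=\Lap y=c_0+m\,\Lap y''=c_0+m\int\frac{\nu(d\omega)}{1-i\eps\omega},
\end{align*}
and symmetry of $\nu$ gives \req{stieltjes}.

Apply the facts quoted above to the image $\sigma$ of $\nu$ under $\omega\mapsto\omega^2$. They give the first inequality in \req{padebound}. They also give $S_\ell=\int(1-i\eps\omega)^{-1}d\nu_\ell$, where $\nu_\ell$ is symmetric and positive and has the same moments as $\nu$ up to order $2\ell$. Let
\begin{align*}
p(\omega)=\prod_{k=1}^\ell\Big(1+\frac{ib\omega}k\Big),\qquad P=p(-i/\eps)=\prod_{k=1}^\ell\Big(1+\frac b{k\eps}\Big).
\end{align*}
Then $(1-p(\omega)^2/P^2)/(1-i\eps\omega)$ is a polynomial of degree less than $2\ell$, and $|p|^2$ is a polynomial of degree $2\ell$ on $\R$. Therefore
\begin{align*}
|S-S_\ell|=\frac1{P^2}\Big|\int\frac{p(\omega)^2}{1-i\eps\omega}\,d(\nu-\nu_\ell)\Big|\le\frac2{P^2}\int|p|^2d\nu .
\end{align*}
Finally, $|p(\omega)|^2\le\prod_{k\ge1}(1+b^2\omega^2/k^2)=\sinh(\pi b\omega)/(\pi b\omega)\le e^{\pi b|\omega|}$.
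\end{proof}

The main example is diffusion in a periodic medium. Let $X$ be a torus, $\tilde F=0$, and $e$ a unit vector. For the stationary process, define
\begin{align}
D(m)\equiv\lim_{t\to\infty}\frac1{2t}E\Big[\Big(\int_0^te\cdot v_s\,ds\Big)^2\Big].
\end{align}

\begin{corollary}\label{cor:D}
For $g=e\cdot z$ and $\lambda=0$, we have $D=S$. Hence $D$ is completely monotone in $m$, and its Pad\'e approximants $D_\ell=S_\ell$ satisfy \req{padebound}. The upper bounds $D_{2\ell}$ converge to $D$ uniformly on $0<m<\infty$.
\end{corollary}
\begin{proof}
Since $g=-L_mf^m$, the expression under the limit equals
\begin{align*}
\frac1m\int_0^t\Big(1-\frac st\Big)\ip{e^{sL_m}g}g\,ds=\frac1m\Big\langle f^m-\frac1t\int_0^te^{sL_m}f^m\,ds,\ g\Big\rangle .
\end{align*}
The kernel of $L_m$ consists of the constants, so this tends to $r(m)/m$ by the mean ergodic theorem. Also $f_0=0$, so $c_0=0$ and $D=S$. By \req{padebound}, the convergence is uniform on each interval $(0,M]$. Both $D$ and $D_{2\ell}$ are non-increasing, so for $m\ge M$ we have $0\le D_{2\ell}(m)-D(m)\le D_{2\ell}(M)-D(\infty)$. Let $\ell\to\infty$, and then $M\to\infty$.
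\end{proof}

After a change of time, a particle of unit mass with drag $\beta\gamma$ has diffusivity $\beta^{-1}D(\beta^{-2})$. So the corollary recovers from the high-friction series even the coefficient $D(\infty)$ of $\beta^{-1}$ in the low-friction limit $\beta\to0$.

\section{Sharpness of the Results}\label{sec:sharp}
\subsection{Divergence of the Series}
\begin{theorem}\label{thm:div}
Consider \req{model} with $V$ real-analytic and periodic. The series $\sum_jc_{j+1}m^j$ for $D(m)$ has a positive radius of convergence if and only if $V$ is constant.
\end{theorem}
\begin{proof}
If $V$ is constant, then $D\equiv1$. Conversely, suppose that the series converges near $0$. By \req{moments} and \req{poincare}, $\|\Pp f_j\|\le C^{j+1}$. Since $\Pp f_0=\Pp f_1=0$, the series $u=\sum_j\eps^{j-1}\Pp f_j$ defines an $H$-valued holomorphic function of $\eps$ near $0$, which vanishes at $0$.

Expand $u=\sum_{k\ge1}u_k(q)\mathrm{He}_k(z)$ in Hermite polynomials. They satisfy $\|\mathrm{He}_k\|^2=k!$, $N\mathrm{He}_k=k\,\mathrm{He}_k$, and
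\begin{align*}
A(\phi\,\mathrm{He}_k)=\phi'\,\mathrm{He}_{k+1}+k(\phi'-V'\phi)\,\mathrm{He}_{k-1}.
\end{align*}
The components of \req{recursion} of degree $0$ and of degree $k\ge2$ give the following identities of power series in $\eps$:
\begin{align}\label{brinkman}
(\partial_q-V')u_1=0,\qquad ku_k=\eps\big(u_{k-1}'+(k+1)(\partial_q-V')u_{k+1}\big).
\end{align}
Thus $u_1=\eta(\eps)w$, where $w=e^V$ and $\eta$ is holomorphic. We have $\Pp f_2=(1+f_1')z$, which is nonzero because $f_1$ is periodic. So $\eta$ has a simple zero at $0$. Multiplying $u$ by $\eps/\eta(\eps)$ preserves \req{brinkman} and holomorphy, and so we may assume that $u_1=\eps w$.

Write $u_k=\sum_ju_{k,j}\eps^j$. Cauchy's estimates give
\begin{align}\label{ukj}
\sqrt{k!}\,\|u_{k,j}\|\le C^{j+1}.
\end{align}
By \req{brinkman} and induction, $u_{k,j}=0$ for $j<k$, and
\begin{align}\label{diagonals}
u_{k,k}=\frac{w^{(k-1)}}{k!},\qquad u_{1,3}=0,\qquad ku_{k,k+2}=u_{k-1,k+1}'+(\partial_q-V')\frac{w^{(k)}}{k!}\quad(k\ge2).
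\end{align}
The first formula and \req{ukj} give $\|w^{(k)}\|\le C^{k+1}\sqrt{k!}$. By Sobolev's inequality the same holds in the supremum norm. So $w$ extends to an entire function of order at most $2$. If $w$ has no zeros, then $V$ is a polynomial by Hadamard's theorem, and is therefore constant.

Suppose instead that $w$ has a zero $\zeta\in\C$, of multiplicity $d\geq1$. Put
\begin{align*}
U(q,p)=\sum_{k\ge1}u_{k,k+2}(q)\,p^k,\qquad G(q,p)=\frac{w(q+p)-w(q)-pw'(q)}p .
\end{align*}
The function $G$ is entire in both variables. By \req{ukj}, $U(q,\cdot)$ is entire for almost every real $q$. The last two formulas in \req{diagonals} say that $U$ is the unique formal power series in $p$ with $(\partial_p-\partial_q)U=(\partial_q-V')G$ and $U(q,0)=0$. Solving along characteristics, we find for $x$ near $q$ that
\begin{align*}
U(q,x-q)=\int_q^x(\partial_1G)(y,x-y)\,dy-\int_q^x\frac{w'(y)}{w(y)}\,G(y,x-y)\,dy .
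\end{align*}
Fix $q$ so that the left side is entire in $x$. The first integral is entire in $x$, so the second must extend to an entire function as well. Continue it along a loop that winds once about $\zeta$ and about no other zero of $w$. It changes by $2\pi i\,d\,G(\zeta,x-\zeta)$. Hence $G(\zeta,\cdot)\equiv0$, which means that $w$ is affine. Being periodic and positive on $\R$, $w$ is then a nonzero constant. This contradicts $w(\zeta)=0$.
\end{proof}

\subsection{Necessity of Reversibility}\label{sec:db}
We now leave the setting of \req{langevin} and take general constant coefficients, as allowed in \cite{BW}. On $\R^n/2\pi\Z^n$, consider
\begin{align}\label{free}
dq_t=v_t\,dt,\qquad m\,dv_t=-\tilde\gamma v_t\,dt+\sigma\,dW_t ,
\end{align}
where $\tilde\gamma+\tilde\gamma^T$ and $\Sigma=\sigma\sigma^T$ are positive definite. For a real mean-zero function $g(q)$, let $r_g(m)=\int_0^\infty E[g(q_0)g(q_t)]\,dt$, computed in the stationary state.

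\begin{theorem}\label{thm:db}
The function $r_g$ is Borel summable for every real-analytic, mean-zero $g$ if and only if $\tilde\gamma\Sigma=\Sigma\tilde\gamma^T$.
\end{theorem}
This is the condition for the Ornstein--Uhlenbeck process $v_t$ to be reversible. It fails, for example, when a magnetic field is added to scalar drag and noise.

\begin{proof}
Let $\Theta>0$ solve $\tilde\gamma\Theta+\Theta\tilde\gamma^T=\Sigma$, and put $\Gamma=\Theta^{-1/2}\tilde\gamma\Theta^{1/2}$. Then $\Gamma+\Gamma^T=\Theta^{-1/2}\Sigma\Theta^{-1/2}>0$. The condition in the theorem is equivalent to $\Theta=\tilde\gamma^{-1}\Sigma/2$, and hence to $\Gamma=\Gamma^T$. If it holds, the change of variables $q\mapsto\Theta^{-1/2}q$ turns \req{free} into \req{langevin} with drag $\Gamma$, and Theorem \ref{thm:borel} applies.

For the converse, define for $\xi\in\R^n\setminus\{0\}$
\begin{align}
\psi_\xi(\tau)=\xi\cdot\big(\Gamma^{-1}\tau-\Gamma^{-2}+\Gamma^{-2}e^{-\Gamma\tau}\big)\xi,\qquad I_\xi(a)=\int_0^\infty e^{-a\psi_\xi(\tau)}d\tau .
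\end{align}
If $\xi=\Theta^{1/2}k$, the displacement $k\cdot(q_t-q_0)$ is a centered Gaussian variable with variance $2m\psi_\xi(t/m)$. Thus $\psi_\xi\ge0$ on $[0,\infty)$. It grows linearly, with slope $d_\xi=\xi\cdot\Gamma^{-1}\xi>0$. So $I_\xi$ is holomorphic for $\Re a>0$, and
\begin{align}\label{rfree}
r_g(m)=m\sum_{k\ne0}|\hat g_k|^2I_{\Theta^{1/2}k}(m).
\end{align}
Assume that $r_g$ is Borel summable for every analytic $g$. Let $\Xi$ be the set of nonzero real multiples of vectors in $\Theta^{1/2}\Z^n\setminus\{0\}$. It is dense in $\R^n$.

\smallskip
\emph{Step 1. For $\xi\in\Xi$, $I_\xi$ extends holomorphically to $\C\setminus(-\infty,0]$, and for each $\theta<\pi$,}
\begin{align}\label{subexp}
|I_\xi(a)|\le Ce^{C\sqrt{|a|}},\qquad|a|\ge1,\quad|\arg a|\le\theta .
\end{align}
Since $I_{t\xi}(a)=I_\xi(t^2a)$, we may take $\xi\in\Theta^{1/2}\Z^n$. Consider the Banach space of real sequences $p$ with $\sum_{j\ge1}e^j|p_j|<\infty$, and put $r_p(\eps)=\eps^2\sum_jp_jI_\xi(j^2\eps^2)$. Let $\Omega_M$ be the disc $\{\Re(1/\eps)>M\}$. Let $\mathcal B_M$ be the set of $p$ for which $r_p$ extends from $(0,1/M)$ to a holomorphic function on $\Omega_M$ bounded by $M$.

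If $p\ge0$, then $r_p(\eps)=r_g(\eps^2)$ for some analytic $g$. By \req{minor} and linearity, the sets $\mathcal B_M$, $M\in\Z^+$, cover the space. They are convex and symmetric, and they are closed by Montel's theorem. By Baire's theorem, one of them contains a ball about $0$. Applying this to the $j$th coordinate vector, we find that $\eta^2I_\xi(\eta^2)$ extends to $\eta\in\Omega_{M/j}$ and is bounded there by $Cj^2e^j$. These discs exhaust the right half-plane. A point with $|\arg\eta|\le\theta/2$ lies in $\Omega_{M/j}$ as soon as $j>M|\eta|/\cos(\theta/2)$. This proves the claim.

\smallskip
\emph{Step 2. The spectrum of $\Gamma$ is real.}
The function $\phi(\tau)=\xi\cdot\Gamma^{-2}e^{-\Gamma\tau}\xi$ is a sum of polynomials times $e^{-\zeta\tau}$, where the exponents $\zeta$ are eigenvalues of $\Gamma$ and have positive real part. Summing over an orthonormal basis gives a trace, so each eigenvalue occurs for some $\xi$. By density, it occurs for some $\xi\in\Xi$.

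Suppose that a non-real exponent occurs for $\xi\in\Xi$, and let $\zeta$ be one with the least real part. In
\begin{align}\label{mero}
I_\xi(a)=e^{a\phi(0)}\int_0^\infty e^{-ad_\xi\tau}e^{-a\phi(\tau)}d\tau ,
\end{align}
expand $e^{-a\phi}$ to order $J$. The remainder is $O(e^{-cJ\tau})$ for a fixed $c>0$, locally uniformly in $a$. Letting $J\to\infty$ shows that $I_\xi$ is meromorphic in $\C$. The term containing $\phi^j$ has poles only where $-ad_\xi$ is a sum of $j$ exponents. By the choice of $\zeta$, it is not a sum of two or more exponents. So the pole at $a=-\zeta/d_\xi$ coming from $j=1$ is not cancelled. This contradicts Step 1.

\smallskip
\emph{Step 3. Let $\xi\in\Xi$ satisfy $\psi_\xi'>0$ on $(0,\infty)$. Then $\psi_\xi'$ has no zero in the component $O_\xi$ of $\{\tau\in\C:\Re\psi_\xi(\tau)>0\}$ that contains $(0,\infty)$.}
The inverse function $\psi_\xi^{-1}$ on $[0,\infty)$ has Laplace transform $I_\xi(a)/a$. Fix $\theta\in(\pi/2,\pi)$ and $\beta\in(1/2,\pi/(2\theta))$. For $\delta>0$, let $k_\delta$ be the one-sided stable density with Laplace transform $e^{-\delta a^\beta}$. By \req{subexp}, the contour in the Laplace inversion formula for $\psi_\xi^{-1}*k_\delta$ can be moved to the boundary $\mathcal C$ of $\{|a|>1,\ |\arg a|<\theta\}$. Letting $\delta\to0$, we obtain by dominated convergence
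\begin{align*}
\psi_\xi^{-1}(x)=\frac1{2\pi i}\int_{\mathcal C}e^{ax}\,\frac{I_\xi(a)}a\,da,\qquad x>0 .
\end{align*}
The right side is holomorphic for $|\arg x|<\theta-\pi/2$. As $\theta$ is arbitrary, $\psi_\xi^{-1}$ extends to $\Re x>0$. The identity $\psi_\xi^{-1}(\psi_\xi(\tau))=\tau$ then holds on $O_\xi$, and differentiating it proves the claim.

\smallskip
\emph{Step 4. $\Gamma$ is symmetric.}
Suppose not. Let $Z$ be the orthogonal complement of the span of the common eigenvectors of $\Gamma$ and $\Gamma^T$. It is nonzero and invariant under both matrices. After rescaling $\tau$, we may assume by Step 2 that the eigenvalues of $\Gamma|_Z$ lie in $(0,1]$, and that $\Gamma\xi_0=\xi_0$ for a unit vector $\xi_0\in Z$. The vector $\xi_1=(\Gamma^T-1)\xi_0$ is nonzero and orthogonal to $\xi_0$.

The function $\psi_{\xi_0}(\tau)=\tau-1+e^{-\tau}$ has a nondegenerate critical point at $2\pi i$, with value $2\pi i$. For $\xi$ near $\xi_0$, $\psi_\xi$ has a nearby critical point $\tau_\xi$, smooth in $\xi$. As $\xi\to\xi_0$, the functions $\psi_\xi'(t)$ and $\psi_\xi'(\tau_\xi+t)$, which vanish at $t=0$, converge to $1-e^{-t}$ uniformly on $t\ge0$, together with their first derivatives. So for $\xi$ near $\xi_0$, both have positive real part for all $t>0$.

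Let $\Lambda(\xi)=\Re\psi_\xi(\tau_\xi)$. If $\Lambda(\xi)>0$, then $\Re\psi_\xi>0$ on the ray $\tau_\xi+[0,\infty)$. Far to the right, this ray can be joined to the real axis within $\{\Re\psi_\xi>0\}$. Hence $\tau_\xi\in O_\xi$. Since $\Xi$ is dense, Step 3 therefore implies that $\Lambda\le0$ near $\xi_0$.

As $\Lambda(\xi_0)=0$, the gradient of $\Lambda$ vanishes at $\xi_0$. This gradient is $(Q+Q^T)\xi_0=Q^T\xi_0$, where $Q=\Gamma^{-2}(\cos(2\pi\Gamma)-1)$. On $(0,1]$, the function $\cos(2\pi x)-1$ vanishes only at $x=1$, where it has a double zero. Thus $(\Gamma^T-1)^2\xi_0=0$, that is, $\Gamma^T\xi_1=\xi_1$. For $\xi=\xi_0+\delta\xi_1$ we then have $e^{-\Gamma^T\tau}\xi=e^{-\tau}(\xi-\tau\xi_1)$. Integrating $\psi_\xi''=\xi\cdot e^{-\Gamma^T\tau}\xi$ twice gives
\begin{align*}
|\xi|^{-2}\psi_\xi=\psi_{\xi_0}-\delta'\chi,\qquad\chi(\tau)=\tau-2+(2+\tau)e^{-\tau},\qquad\delta'=\delta|\xi_1|^2/|\xi|^2 .
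\end{align*}
At $2\pi i$ we have $\chi=4\pi i$, $\chi'=-2\pi i$ and $\psi_{\xi_0}''=1$. The critical value is therefore
\begin{align*}
|\xi|^{-2}\psi_\xi(\tau_\xi)=2\pi i-4\pi i\delta'+2\pi^2\delta'^2+O(|\delta'|^3).
\end{align*}
So $\Lambda(\xi)>0$ for small $\delta\neq0$, a contradiction.
\end{proof}

\subsection{Necessity of Analyticity}
\begin{proposition}\label{prop:gevrey}
Consider \req{model} on $\R/2\pi\Z$ with $V=0$, and let $r_g$ be as in Section \ref{sec:db}.
\begin{enumerate}
\item There is an analytic $g$ with $|c_j|\ge c\,(2j-2)!$ for some $c>0$ and all large $j$. So the factorial in Lemma \ref{lem:gevrey} cannot be improved.
\item For every $\theta>1$, there are $g_+,g_-$ of Gevrey class $\theta$ such that $r_{g_+}$ and $r_{g_-}$ have the same small-mass series, but do not agree on any interval of masses.
\end{enumerate}
\end{proposition}
\begin{proof}
By \req{rfree}, $r_g(m)=\sum_{k\ne0}|\hat g_k|^2k^{-2}\Phi(k^2m)$, where
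\begin{align*}
\Phi(a)=a\int_0^\infty e^{-a(\tau-1+e^{-\tau})}d\tau=ae^a\sum_{i\ge0}\frac{(-a)^i}{i!\,(a+i)} .
\end{align*}
For $a>0$ we have $0<\Phi(a)-1\le C\min(a,\sqrt a)$. The singularity of $\Phi$ nearest to $0$ is a simple pole at $-1$, with residue $-1/e$. So its Taylor coefficients satisfy $|\Phi_j|\to1/e$. For smooth $g$, the asymptotic series of $r_g$ has coefficients $c_j=\Phi_j\sum_{k\neq0}|\hat g_k|^2k^{2j-2}$. Taking $|\hat g_k|^2=e^{-|k|}$ gives (1).

For (2), let $\chi\ne0$ be a real, even, mean-zero periodic function of Gevrey class $\theta$ that vanishes near $0$. Then $\sum_k\hat\chi_kk^{2j}=0$ for all $j\ge0$. Let $g_\pm$ have Fourier coefficients $|k|\max(\pm\hat\chi_k,0)^{1/2}$. These functions are of Gevrey class $\theta$ and give the same $c_j$. For $1/2<s<1$, however,
\begin{align*}
\int_0^\infty\big(r_{g_+}(m)-r_{g_-}(m)\big)\frac{dm}{m^{1+s}}=\Big(\sum_k\hat\chi_k|k|^{2s}\Big)\int_0^\infty\big(\Phi(a)-1\big)\frac{da}{a^{1+s}} .
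\end{align*}
By the uniqueness theorem for Dirichlet series, this is not identically zero in $s$. So $r_{g_+}\not\equiv r_{g_-}$. Both functions are analytic for $m>0$, and the claim follows.
\end{proof}

\section{Discussion}
For an analytic system at thermal equilibrium, the corrections to the overdamped limit determine the averages of the inertial system at every mass. They are found by solving equations in which the mass does not appear, and one set of solutions serves for all masses. This bears on the question in \cite{BW} of whether higher-order accuracy can be computed without resolving the fast velocity. For resolvents and Green--Kubo integrals it can, and in the second case consecutive Pad\'e approximants bracket the error. Our results concern averages, and we make no claim about pathwise approximation or about the numerical conditioning of the recursion.

Two questions remain open. The first concerns a temperature that depends on the position. With $q$ frozen, the velocity is then still reversible, so the obstruction in Theorem \ref{thm:db} does not apply. However, $A$ acquires a symmetric part that is cubic in $z$, and the energy in Lemma \ref{lem:cont} does not control it. The second concerns other singular limits. At equilibrium and for $\lambda>0$, the conservation of energy used only that $N$ is symmetric and non-negative and that $A$ is skew-symmetric. We therefore expect the method to apply to other kinetic equations with this structure, once an analogue of Lemma \ref{lem:gevrey} is available.

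\appendix
\section{Properties of the Generators}\label{app}
The two lemmas below are of a standard type; compare \cite[Lemma A.24]{Villani}, \cite{DMS} and \cite[Chapter 5]{HN}. We prove them because our drag depends on the position. A dagger denotes the formal adjoint with respect to $\mu$ or $\bar\mu$.

\begin{lemma}\label{lem:L0}
Let Assumption \ref{assump} hold.
\begin{enumerate}
\item[(a)] $\big\||\nabla V|\,\phi\big\|_0\le C\|\phi\|_1$ for all $\phi\in W^1(G)$.
\item[(b)] The operators $L_0$ and $L_0^\dagger$, with domain $W^2$, are closed and mutually adjoint in $L^2(\mu)$. If $\phi\in L^2(\mu)$ and $L_0\phi\in L^2(\mu)$ in distributions, then $\phi\in W^2$ and $\|\phi\|_2\le C(\|L_0\phi\|+\|\phi\|)$. The same holds for $L_0^\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cutting off and mollifying shows that $C_c^\infty$ is dense in $W^k(G)$. For $\phi\in C_c^\infty$, integration by parts and $|\Delta V|\le C(1+|\nabla V|)$ give
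\begin{align*}
\int|\nabla V|^2|\phi|^2d\mu=\int\big(\Delta V|\phi|^2+\nabla V\cdot\nabla|\phi|^2\big)d\mu\le C\|\phi\|_0^2+C\big\||\nabla V|\,\phi\big\|_0\|\phi\|_1 .
\end{align*}
This proves (a).

Let $\nabla^*=(-\nabla+\nabla V)\cdot{}$ and $M=\nabla^*\gamma^{-1}\nabla$. For $\phi\in C_c^\infty$,
\begin{align*}
\ip{M\phi}{\nabla^*\nabla\phi}=\sum_i\ip{\partial_i(\gamma^{-1}\nabla\phi)}{\nabla\partial_i\phi}+\sum_i\ip{\partial_i\nabla V\cdot\gamma^{-1}\nabla\phi}{\partial_i\phi}.
\end{align*}
By (a) and ellipticity, this yields $\|\phi\|_2^2\le C\|\phi\|_2(\|M\phi\|+\|\phi\|_1)$. Also $\|\nabla\phi\|^2\le C\|M\phi\|\,\|\phi\|$. So the graph norm of $M$ is equivalent to $\|\cdot\|_2$.

If $u\in L^2(\mu)$ and $(M+1)u=0$, then $u$ is smooth, and testing with $\chi^2u$ gives $\|\chi u\|\le C\|u\nabla\chi\|$ for every cutoff $\chi$. Hence $u=0$, and $M$ is self-adjoint on $W^2$. By (a), both $L_0+M$ and $L_0^\dagger+M$ are bounded from $W^1$ to $L^2(\mu)$, so they have relative bound zero with respect to $M$. For large real $\lambda$, it follows that $\lambda-L_0$ and $\lambda-L_0^\dagger$ are isomorphisms from $W^2$ onto $L^2(\mu)$. They are therefore mutually adjoint. Since $C_c^\infty$ is a core for each, the domain of the other is the maximal one.
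\end{proof}

\begin{lemma}\label{lem:Lm}
Let Assumption \ref{assump} hold, let $m>0$, and put $\lambda_0=\frac14\sup\tilde F\cdot\gamma^{-1}\tilde F$. The transition semigroup of $(q_t,z_t)$ is strongly continuous on $H$, with norm at most $e^{\lambda_0t}$. Its generator is $L_m$ with domain $\{f\in H:L_mf\in H\text{ in distributions}\}$, and $C_c^\infty$ is a core.
\end{lemma}
\begin{proof}
For $f\in C_c^\infty$,
\begin{align}\label{dissip}
\Re\ip{L_mf}f=\eps^{-1}\Re\ip{\tilde F\cdot\nabla_zf}f-\eps^{-2}\cE(f)\le\lambda_0\|f\|^2 .
\end{align}
Let $\lambda>\lambda_0$, let $L$ be $L_m$ or $L_m^\dagger$, and suppose that $f\in H$ solves $(\lambda-L)f=0$. By H\"ormander's theorem, $f$ is smooth. Put $\mathfrak h=|z|^2/2+V-\inf V$ and $\chi=\vartheta(\mathfrak h/R)\,\vartheta(|q|^2/R^2)$, where $\vartheta\in C_c^\infty(\R)$ equals $1$ near $0$. On a torus, omit the second factor. Since $A_0\mathfrak h=0$ and $|z|\le C\sqrt R$ on the support of $\chi$, both $A\chi$ and $\nabla_z\chi$ are $O(R^{-1/2})$. By \req{dissip},
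\begin{align*}
(\lambda-\lambda_0)\|\chi f\|^2\le\Re\ip{(\lambda-L)(\chi f)}{\chi f}
\le\int\Big(\frac{\gamma\nabla_z\chi\cdot\nabla_z\chi}{\eps^2}+\frac{|\chi A\chi|}{\eps}\Big)|f|^2d\bar\mu .
\end{align*}
Letting $R\to\infty$ gives $f=0$. The case $L=L_m^\dagger$ and the Lumer--Phillips theorem show that the closure of $L_m$ on $C_c^\infty$ generates a semigroup with the stated bound. The case $L=L_m$ shows that this closure has the maximal domain.

It remains to identify the semigroup. The process does not explode, because $1+\mathfrak h+|q|^2$ is a Lyapunov function (omit $|q|^2$ on a torus). For $h\in C_c^\infty$, the function $u=\int_0^\infty e^{-\lambda t}E_{q,z}[h(q_t,z_t)]\,dt$ is bounded, and it solves Kolmogorov's equation $(\lambda-L_m)u=h$ in distributions. If $\mu$ is finite, then $u\in H$, and so $u=(\lambda-L_m)^{-1}h$. Otherwise, add $(1+|q|^2)^{1/2}$ to $V$ and its gradient to $\tilde F$. This leaves $L_m$ unchanged and makes the measure finite. The uniqueness argument above applies in the new $L^2$ space, which contains both $H$ and $u$, and gives the same conclusion for large $\lambda$. The two semigroups now agree by uniqueness of Laplace transforms.
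\end{proof}

\end{document}
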